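\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\POut}{POut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\pxl}{\mathrm{PXL}}
\newcommand{\pgaml}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Semigroups with a primitive group of units]{Automorphisms of Transformation Semigroups with a Primitive Group of Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

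\begin{abstract}
Let $S$ be a semigroup of transformations of $n$ points which contains a singular map and whose group of units is primitive. Ara\'ujo, Bentz and Cameron conjectured that every automorphism of $S$ is conjugation by a permutation, and proved this when $S$ contains a map of rank at most~$3$. We show that the conjecture is true if $S$ contains a map of rank at most $5$, or if $n\le35$, and that it is false for a semigroup on $36$ points containing a map of rank~$6$. More generally, we decide which automorphisms of $S$ are conjugations. It follows that the conjecture holds for the semigroups of minimum rank $r$ if and only if the corresponding statement holds for the primitive groups of degree $r$. We also complete the classification of the $3$-homogeneous groups which have the same orbits as their normalizers on a type of $(n-3)$-partitions. We close with some problems.
\end{abstract}

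\maketitle

\section{Introduction}

Let $X$ be a set of size $n$. We write $T_n$ for the monoid of all maps from $X$ to itself, acting on the right, and $S_n$ for the symmetric group on $X$. The \emph{rank} of a map is the size of its image, and its \emph{kernel} is the partition of $X$ into its fibres. An automorphism of a transformation semigroup or permutation group is \emph{permutational} if it is conjugation by a permutation of the underlying set. We study the semigroups $S\le T_n$ such that
\begin{equation}\tag{$*$}
S\not\subseteq S_n,\quad\text{and}\quad G:=S\cap S_n\ \text{is a primitive group.}
\end{equation}
For these the normalizer $N_{S_n}(S)$ acts faithfully on $S$ (Lemma~\ref{faithful}), and we identify it with the group of permutational automorphisms.

Sullivan \cite{Sul} showed that all automorphisms of a semigroup containing every constant map are permutational. From this Ara\'ujo and Cameron obtained the first part of their main theorem on semigroups.

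\begin{thm}[{\cite[Theorem 1.5(1)]{AC}}]
If $G\le S_n$ is primitive and $k$-homogeneous, with $1\le k\le n/2$, and $t\in T_n$ has rank $n-k$, then $\Aut(\langle G,t\rangle)=N_{S_n}(\langle G,t\rangle)$.
\end{thm}

They conjectured that the conditions involving $k$ are unnecessary \cite[Problem 7]{AC}. In the published version of their paper, written with Bentz, the conjecture takes the following form.

\begin{conj}[\cite{ABC}]
If $S$ satisfies $(*)$, then every automorphism of $S$ is permutational.
\end{conj}

The strongest result on it that we know of is proved in the same paper.

\begin{thm}[\cite{ABC}]
The conjecture holds if $S$ contains a map of rank at most $3$.
\end{thm}

Our first theorem settles the conjecture, and gives the least rank and the least degree at which it fails.

\begin{thm}\label{sharp}
Let $S\le T_n$ satisfy $(*)$. If $S$ contains a map of rank at most $5$, or if $n\le35$, then $\Aut(S)=N_{S_n}(S)$.

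On the other hand, there are a primitive group $G\le S_{36}$ and a map $t\in T_{36}$ of rank $6$ such that $N_{S_{36}}(\langle G,t\rangle)$ has index $2$ in $\Aut(\langle G,t\rangle)$.
\end{thm}

In the counterexample, $G=S_6\wr S_2$ acts on a $6\times6$ grid, $t$ is the map $(x,y)\mapsto(x,x)$, and an outer automorphism of $S_6$ is applied in both coordinates.

To say what is true in general, let $r$ be the \emph{minimum rank} of $S$, that is, the least rank of any of its elements. If $r=1$, Sullivan's theorem applies. If $r>1$, take an idempotent $e\in S$ of rank $r$. Then $H=eSe$ is a permutation group on the $r$-set $Y=Xe$, which we call the \emph{local group} of $S$. Let $\POut(H)\le\Out(H)$ consist of the classes of the permutational automorphisms of $H$.

\begin{thm}\label{main}
Let $S$ satisfy $(*)$, with minimum rank $r>1$ and local group $H$.
\begin{enumerate}
\item $H$ is primitive and not regular.
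\item There is a homomorphism $\Aut(S)\to\Out(H)$ under which the inverse image of $\POut(H)$ is $N_{S_n}(S)$. In particular,
\[|\Aut(S):N_{S_n}(S)|\le|\Out(H):\POut(H)|.\]
\item Every primitive non-regular group of degree $r$ is the local group of a semigroup $\langle G,t\rangle$ of degree $r^2$, with $G$ primitive, for which this homomorphism is onto. So the bound in \textup{(2)} is attained for every possible $H$.
\end{enumerate}
\end{thm}

Let $\E$ be the set of degrees of the primitive groups that have a non-permutational automorphism. This set has density zero, and its first members are $6,7,8,11,12,13$ (Lemma~\ref{degrees}).

\begin{cor}\label{ranks}
The conjecture holds for all semigroups of minimum rank $r$ if and only if $r\notin\E$.
\end{cor}

We also prove that all the counterexamples arise in the same way: $S$ embeds in a wreath product $H\wr T_m$ so that each of its automorphisms is, up to conjugation, an automorphism of $H$ applied coordinatewise (Theorem~\ref{embed}). Nevertheless, the conjecture remains false if $G$ is required to preserve no product structure (Example~\ref{basic}).

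The second part of \cite[Theorem 1.5]{AC} rests on a question about groups. The \emph{type} of a partition is the list of the sizes of its parts. A pair $(G,\lambda)$ is \emph{closed} if $G$ and $N_{S_n}(G)$ have the same orbits on the partitions of type $\lambda$. For $3$-homogeneous groups and partitions with $n-3$ parts, the closed pairs are classified in \cite[Theorem 3.2]{AC}, apart from the groups $\pxl(2,q)$ with $q\ge169$. (These groups are defined in Section~\ref{orbits}.) We deal with this family, answering \cite[Problem 1]{AC}, and so obtain the full list.

\begin{thm}\label{closed}
Let $G\le S_n$ be $3$-homogeneous, with $n\ge6$, and let $\lambda$ be a type of partition with $n-3$ parts. Then $(G,\lambda)$ is closed if and only if $G=N_{S_n}(G)$, or $G=A_n$, or $\lambda=(4,1,\ldots,1)$ and $G$ is one of
\begin{gather*}
\agl(1,8),\quad \pgl(2,8),\quad \pgl(2,9),\quad M_{10},\\
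\psl(2,11),\quad M_{22},\quad \pxl(2,25),\quad \pxl(2,49).
\end{gather*}
\end{thm}

Several of our tools come from earlier work. Steinberg \cite[Section 5]{St} proved that the local group of a transitive primitive monoid is primitive, and that the action of the monoid can be recovered from it. This is the idea behind parts (1) and (2) of Theorem~\ref{main}, for which we give direct proofs. The embedding in $H\wr T_m$ is the classical Sch\"utzenberger representation, and coordinatewise automorphisms are familiar from the theory of free acts \cite{Ka}. In small degrees we use results of Neumann \cite{Ne} and the notion of design orthogonality due to Delsarte \cite{De}. Theorem~\ref{main} and Corollary~\ref{ranks} do not depend on the classification of finite simple groups.

Section~\ref{groups} concerns the set $\E$, and Section~\ref{orbits} contains the proof of Theorem~\ref{closed}. In Section~\ref{criterion} we prove the first two parts of Theorem~\ref{main}, and in Section~\ref{examples} we construct the counterexamples. Section~\ref{small} treats the degrees below $36$. Section~\ref{threehom} applies Theorem~\ref{closed} to semigroups, and the last section lists some problems.

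\section{Group theory}\label{groups}

We use three standard facts, for which see \cite{DM}. An automorphism of a transitive group is permutational if and only if it maps a point stabilizer to a point stabilizer; in particular, all automorphisms of a regular group are permutational. A primitive non-regular group has trivial centralizer in the symmetric group. A transitive group is primitive if and only if all its non-diagonal orbital digraphs are connected.

\begin{lem}\label{degrees}
\begin{enumerate}
\item The members of $\E$ not exceeding $13$ are $6$, $7$, $8$, $11$, $12$ and $13$. In degree $7$, the only primitive group with a non-permutational automorphism is $\psl(3,2)$.
\item A prime lies in $\E$ if and only if it is $11$ or has the form $(q^d-1)/(q-1)$, with $q$ a prime power and $d\ge3$.
\item The number of members of $\E$ not exceeding $x$ is $O(x/\log x)$.
\end{enumerate}
\end{lem}

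\begin{proof}
In each of the following primitive groups, the point stabilizers are permuted by all automorphisms:
\begin{itemize}
\item soluble groups, where they are the complements to the unique minimal normal subgroup;
\item $A_r$ and $S_r$ for $r\ne6$, and the complete groups $M_{11}$ and $M_{23}$;
\item groups with socle $\psl(2,q)$ on the projective line, and $A_5$ and $S_5$ on ten points, where they are the normalizers of Sylow subgroups of the socle.
\end{itemize}
These include all primitive groups of degree at most $5$, or of degree $9$ or $10$. They also include all primitive groups of prime degree except for $\psl(2,11)$ on $11$ points and the groups with socle $\psl(d,q)$, $d\ge3$, on projective space \cite[Section 3.5 and Appendix B]{DM}.

The outer automorphisms of $S_6$, of $\psl(2,11)$ on $11$ points and of $M_{12}$ map a point stabilizer to a subgroup with no fixed point. So does the inverse-transpose automorphism of $\psl(d,q)$ for $d\ge3$. An automorphism of $\agl(3,2)$ with this property is described in Example~\ref{basic}. This proves (1) and (2).

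For (3), only $O(x/\log x)$ integers $r\le x$ are degrees of primitive groups other than $A_r$ and $S_r$, by the theorem of Cameron, Neumann and Teague \cite{CNT}.
\end{proof}

\section{Orbits of normalizers}\label{orbits}

Let $q=p^d$, where $p$ is an odd prime and $d$ is even. Let $\Gamma=\pgaml(2,q)$ act on $X=\F_q\cup\{\infty\}$, and let $F$ be the map $z\mapsto z^p$. Denote the quadratic character of $\F_q$ by $\eta$. Then $\pxl(2,q)$ is the kernel of the homomorphism
\[\mu F^i\longmapsto(-1)^i\,\eta(\det\mu)\qquad(\mu\in\pgl(2,q))\]
from $\Gamma$ onto $\{\pm1\}$. Its normalizer is $\Gamma$, and $\pxl(2,9)=M_{10}$. All other $3$-homogeneous groups are covered by \cite[Theorem 3.2]{AC}, so Theorem~\ref{closed} follows from the next result.

\begin{thm}
Let $\lambda$ be a type of partition with $n-3$ parts, where $n=q+1$. The pair $(\pxl(2,q),\lambda)$ is closed if and only if $\lambda=(4,1,\ldots,1)$ and $q\in\{9,25,49\}$.
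\end{thm}

\begin{proof}
Call the elements of $\Gamma\setminus\pxl(2,q)$ \emph{odd}. The pair is closed if and only if every partition of type $\lambda$ is fixed by an odd element.

Let $d_0$ be the largest odd divisor of $d$, and put $q_0=p^{d_0}$. Below, $K$ will be a subgroup of $\pgl(2,p)$, and $M=K\times\langle F\rangle$. Every element of $\F_p$ is a square in $\F_q$, so $\mu F^i\in M$ is odd exactly when $i$ is odd. In that case some power of $\mu F^i$ has the form $\mu'F^{d_0}$. An element of this form has at most $q_0+1$ fixed points, since they are the roots of a non-zero binary form of degree $q_0+1$.

\medskip\noindent\emph{Type $(4,1,\ldots,1)$.}
It is enough to consider the $4$-sets $\{\infty,0,1,z\}$. Let $K\cong S_3$ be the stabilizer of $\{\infty,0,1\}$ in $\pgl(2,q)$. The maps $x\mapsto z/x$ and $x\mapsto(x-z)/(x-1)$, of determinants $-z$ and $z-1$, generate a Klein group $V$ which is regular on the $4$-set. So the stabilizer of the $4$-set in $\Gamma$ is $VM_z$. Put
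\[D=\{z\in\F_q:\eta(z)=\eta(z-1)=1\}.\]
This set is invariant under $M$, and has size $(q-5)/4$, the number of common neighbours of two adjacent vertices in the Paley graph. The group $V$ contains an odd element if and only if $z\notin D$. Hence the pair is closed if and only if
\begin{equation}\label{cond}
z^{q_0}\in zK\quad\text{for all }z\in D.
\end{equation}

Assume \eqref{cond}, and let $z\in D$ satisfy $z^{q_0}=z\mu$ with $\mu\in K$. Then $z^{q_0^j}=z\mu^j$ for all $j$. If $\mu^3=1$, then $z\in\F_{q_0^3}\cap\F_q=\F_{q_0}$. Otherwise $\mu$ is an involution and $z\in\F_{q_0^2}$. Thus $D\subseteq\F_{q_0^2}$. Since $(q_0^4-5)/4>q_0^2$, this forces $q=q_0^2$.

When $q=q_0^2$, the set $D$ contains $\F_{q_0}\setminus\{0,1\}$, and so $D'=D\setminus\F_{q_0}$ has size $(q_0-1)(q_0-3)/4$. Each $z\in D'$ satisfies $z^{q_0}=z\mu$ for one of the three involutions $\mu\in K$. These are conjugate in $K$, so the three equations have equally many solutions in $D'$. If $z\in D'$ and $z^{q_0}=1/z$, then $(z-1)^{q_0-1}=-1/z$, and hence
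\[1=(z-1)^{(q-1)/2}=(-1/z)^{(q_0+1)/2}.\]
The equation $(-1/z)^{(q_0+1)/2}=1$ has at most $(q_0+1)/2$ solutions, one of which is $-1\notin D'$. Therefore
\[(q_0-1)(q_0-3)/4\le 3(q_0-1)/2,\]
that is, $q_0\le9$. As $d_0$ is odd, $q_0\in\{3,5,7\}$.

Conversely, for $q=9,25,49$ we have $|D'|=0,2,6$ respectively. The $K$-orbits outside $\F_p\cup\{\infty\}$ have size $6$, except possibly for the pair of roots of $z^2-z+1$, and these roots lie in $\F_p$ when $p=7$. So $D'$ is empty or a single $K$-orbit. It is invariant under $F$, and \eqref{cond} follows.

\medskip\noindent\emph{Types $(3,2,1,\ldots,1)$ and $(2,2,2,1,\ldots,1)$.}
For $q=9$, the group $M_{10}$ has $5$ and $9$ orbits on these types, while $\Gamma$ has $4$ and $8$ \cite[Table 6]{AC}. So let $q\ge25$.

For the first type, take the part $\{\infty,0,1\}$, with $K$ as before. For the second, take the parts $\{\infty,0\}$ and $\{1,-1\}$, and let $K$ be the stabilizer in $\pgl(2,q)$ of this unordered couple of parts. It is a dihedral subgroup of $\pgl(2,p)$ of order $8$. In both cases the stabilizer in $\Gamma$ of what we have chosen is $M$, and $|M|\le8d$. We add a last part $\{b,c\}$ as follows.

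At most $14$ points have a non-trivial stabilizer in $K$, and they include the points already used. Let $b$ be any other point. Then $M_b$ embeds in $\langle F\rangle$, so it contains at most one element $\theta$ of the form $\mu F^{d_0}$. Choose $c$ outside the points already used, outside the orbit $bM$, and, if $\theta$ exists, not fixed by $\theta$. This excludes at most $4+8d$ points if $\theta$ does not exist, and at most $4+4d+(q_0+1)$ points if it does. Both numbers are less than $q+1$.

Let $g\in\Gamma$ fix the resulting partition. We claim that $g\in M$. This is clear for the first type. For the second, $-b$ and $1/b$ lie in $bK$, so $\{b,c\}$ is harmonic with neither $\{\infty,0\}$ nor $\{1,-1\}$, whereas those two parts are harmonic with each other. This proves the claim. Since $c\notin bM$, the element $g$ fixes both $b$ and $c$. If $g$ were odd, then $\theta$ would be a power of $g$ and would fix $c$. So the pair is not closed.
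\end{proof}

\section{Semigroups with a primitive group of units}\label{criterion}

In this section $S$ satisfies $(*)$.

\begin{lem}\label{faithful}
The centralizer of $S$ in $S_n$ is trivial.
\end{lem}

\begin{proof}
Its orbits are blocks for $G$, so it is trivial or transitive. It preserves the image of a singular element of $S$, so it is not transitive.
\end{proof}

Now suppose that the minimum rank $r$ is greater than $1$. Fix an idempotent $e\in S$ of rank $r$, and put $Y=Xe$ and $H=eSe$. The next lemma collects the facts we need about the minimal ideal of $S$.

\begin{lem}\label{ideal}
\begin{enumerate}
\item An idempotent $f\in S$ has rank $r$ if and only if $fSf$ is a group. In that case $fSf$ acts faithfully on $Xf$.
\item If $f$ is such an idempotent and $v\in fSe$, then there is $w\in eSf$ with $vw=f$ and $wv=e$. Moreover, $fSe=vH$.
\item $H$ acts freely on $Se$ by right multiplication. Two elements of $Se$ lie in the same orbit if and only if they have the same kernel.
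\item If $f$ is an idempotent of rank $r$, and $x,x'\in X$ satisfy $xuf=x'uf$ for all $u\in S$, then $x=x'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f$ has rank $r$, then each $fsf$ permutes $Xf$ and is determined by this permutation. So $fSf$ is a permutation group on $Xf$. Conversely, if $fSf$ is a group, then $f$ has the same rank as $fef$, which is $r$.

(2) Take any $w_0\in eSf$ and put $w=(w_0v)^{-1}w_0$, the inverse being taken in $H$. Then $wv=e$. So $vw$ is an idempotent of the group $fSf$, and equals $f$. If $v'\in fSe$, then $v'=v(wv')\in vH$.

(3) Every element of $Se$ has image $Y$, so the action is free, and it preserves kernels. If $u,u'\in Se$ have the same kernel, then $u'=u\pi$ for some $\pi\in\Sym(Y)$. Then $eu'=(eu)\pi$, so $\pi\in H$.

(4) The condition defines a $G$-invariant equivalence relation on $X$. It does not relate distinct points of $Xf$, so it is equality.
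\end{proof}

By (2), the permutation group $H$ does not depend on the choice of $e$, up to equivalence.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
For $g\in G$ and $y\in Y$ we have $(yg)e=y(ege)$. In particular, $H$ is transitive. Take distinct $y,y'\in Y$. Let $\Delta$ and $\Delta'$ be the orbital digraphs of $G$ and of $H$ that contain the arc $(y,y')$. Then $e$ maps $X$ onto $Y$, and it maps arcs of $\Delta$ to arcs of $\Delta'$. Since $\Delta$ is connected, so is $\Delta'$. Hence $H$ is primitive.

Suppose that $H$ is regular. Then $r$ is prime, and we can identify $Y$ with $\mathbb Z/r\mathbb Z$ so that the arcs of $\Delta'$ are the pairs $(i,i+1)$. For each $g\in G$, the function $ge\colon X\to\mathbb Z/r\mathbb Z$ increases by $1$ along every arc of $\Delta$. By connectedness, $ge$ and $e$ differ by a constant. So the kernel of $e$ is $G$-invariant, which is impossible because $1<r<n$.
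\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $\phi\in\Aut(S)$ and $f=e\phi$. By Lemma~\ref{ideal}(1), $f$ has rank $r$, and $\phi$ maps $H$ onto $fSf$. Choose $v\in fSe$ and take $w$ as in Lemma~\ref{ideal}(2). Then $h\alpha=w(h\phi)v$ defines an automorphism $\alpha$ of $H$, characterized by
\begin{equation}\label{alpha}
(h\phi)v=v(h\alpha)\qquad(h\in H).
\end{equation}
Any other choice of $v$ has the form $vk$ with $k\in H$, and changes $\alpha$ by conjugation by $k$. So the class of $\alpha$ in $\Out(H)$ depends only on $\phi$. If $\phi',v',\alpha'$ also satisfy \eqref{alpha}, then $(v\phi')v'\in(e\phi\phi')Se$ and
\[(h\phi\phi')(v\phi')v'=(v\phi')(h\alpha\phi')v'=(v\phi')v'(h\alpha\alpha').\]
So we have a homomorphism $\Aut(S)\to\Out(H)$.

Suppose that $\phi$ is conjugation by $\sigma\in S_n$. Then $Y\sigma=Xf$, so $\sigma v$ restricts to a permutation $\beta$ of $Y$. On $Y$ we have $h\beta=\sigma(h\phi)v=\beta(h\alpha)$. Thus $\alpha$ is permutational.

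Conversely, suppose that $\beta\in\Sym(Y)$ satisfies $h\beta=\beta(h\alpha)$ for all $h\in H$. Then $\gamma=\beta w$ is a bijection from $Y$ to $Xf$ with $h\gamma=\gamma(h\phi)$. Let $y,y'\in Y$ and $s,s'\in S$. Applying Lemma~\ref{ideal}(4) to $e$ in the first step and to $f$ in the last, we obtain
\begin{align*}
ys=y's'&\iff y(esue)=y'(es'ue)\quad\text{for all }u\in S\\
&\iff y\gamma\,((esue)\phi)=y'\gamma\,((es'ue)\phi)\quad\text{for all }u\in S\\
&\iff y\gamma\,(s\phi)(u\phi)f=y'\gamma\,(s'\phi)(u\phi)f\quad\text{for all }u\in S\\
&\iff y\gamma\,(s\phi)=y'\gamma\,(s'\phi).
\end{align*}
Every point of $X$ has the form $ys$. So the rule $\sigma\colon ys\mapsto y\gamma(s\phi)$ defines an injective map from $X$ to itself, that is, a permutation. By construction $s\sigma=\sigma(s\phi)$ for all $s\in S$, and so $\phi$ is conjugation by $\sigma$.
\end{proof}

For instance, every automorphism of $S$ is permutational if the local group is soluble, or is $A_r$ or $S_r$ with $r\ne6$.

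\section{Semigroups with non-permutational automorphisms}\label{examples}

Let $K$ be a permutation group on a set $Y$ of size $r>1$. The \emph{wreath product} $K\wr T_m$ is the monoid of maps
\[[k_1,\ldots,k_m;\pi]\colon(y_1,\ldots,y_m)\longmapsto(y_{\pi(1)}k_1,\ldots,y_{\pi(m)}k_m)\]
of $Y^m$, where $k_i\in K$ and $\pi$ is any function from $\{1,\ldots,m\}$ to itself. The map determines the $k_i$ and $\pi$. Its rank is $r^j$, where $j$ is the rank of $\pi$. Multiplication is given by
\begin{equation}\label{mult}
[(k_i);\pi]\,[(l_i);\rho]=[(k_{\rho(i)}l_i);\ i\mapsto\pi(\rho(i))].
\end{equation}
Hence every $\alpha\in\Aut(K)$ gives an automorphism
\[\hat\alpha\colon[(k_i);\pi]\longmapsto[(k_i\alpha);\pi]\]
of $K\wr T_m$. The group of units is $K\wr S_m$ in its product action. It is primitive if $K$ is primitive and not regular \cite[Lemma 2.7A]{DM}.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
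Let $K$ be primitive and not regular, and put $S=K\wr T_2$ and $G=K\wr S_2$. Let $t$ be the idempotent $(y_1,y_2)\mapsto(y_1,y_1)$. Every singular element of $S$ lies in $GtG$, so $S=\langle G,t\rangle$, and the minimum rank is $r$. The group $tSt$ consists of the maps $(y_1,y_2)\mapsto(y_1k,y_1k)$ with $k\in K$, and it acts on the image of $t$ as $K$ acts on $Y$. For each $\alpha\in\Aut(K)$, the automorphism $\hat\alpha$ fixes $t$ and induces $\alpha$ on $tSt$. Taking $e=v=t$ in \eqref{alpha}, we see that $\Aut(S)\to\Out(K)$ is onto.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ranks}]
The case $r=1$ is Sullivan's theorem, since $S$ then contains all the constant maps. If $r>1$ and $r\notin\E$, apply parts (1) and (2) of Theorem~\ref{main}. If $r\in\E$, then some primitive group of degree $r$ has a non-permutational automorphism. This group is not regular, so parts (2) and (3) give a counterexample.
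\end{proof}

By Lemma~\ref{degrees}, the conjecture therefore holds when $S$ contains a map of rank at most $5$. Taking $K=S_6$ above gives the counterexample in Theorem~\ref{sharp}. It can also be checked directly: if $\alpha$ is an outer automorphism of $S_6$, then $\hat\alpha$ maps the point stabilizer $S_5\wr S_2$ onto $\pgl(2,5)\wr S_2$, which is transitive on the $36$ points.

The next theorem shows that the automorphisms $\hat\alpha$ account for all of $\Aut(S)$, for every $S$.

\begin{thm}\label{embed}
Let $S$ satisfy $(*)$, with minimum rank $r>1$ and local group $H$, and let $m$ be the number of kernels of its elements of rank $r$. Then there are embeddings $X\to Y^m$ and $S\to H\wr T_m$, compatible with the actions, under which the automorphisms of $S$ are precisely the restrictions of those maps
\[z\longmapsto c\,(z\hat\alpha)\,c^{-1}\qquad(\alpha\in\Aut(H),\ c\in H\wr S_m)\]
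that preserve $S$.
\end{thm}

\begin{proof}
If $s$ has rank $r$, then $se$ has the same kernel as $s$. So by Lemma~\ref{ideal}(3), $H$ has $m$ orbits on $Se$. Let $u_1,\ldots,u_m$ represent them. For $s\in S$ write $su_i=u_{\pi(i)}h_i$ with $h_i\in H$, and put $s^*=[(h_i);\pi]$. By \eqref{mult}, the map $s\mapsto s^*$ is a homomorphism. The map $x\mapsto(xu_1,\ldots,xu_m)$ is injective by Lemma~\ref{ideal}(4), and it carries the action of $s$ to that of $s^*$. In particular, $s\mapsto s^*$ is injective.

Given $\phi\in\Aut(S)$, choose $v$ and $\alpha$ as in \eqref{alpha}. The map $u\mapsto(u\phi)v$ is a permutation of $Se$, and it takes $uh$ to $(u\phi)v(h\alpha)$. So the elements $u_i'=(u_i\phi)v$ also represent the orbits. Write $u_i'=u_{\rho(i)}k_i$, and put $c=[(k_i);\rho]\in H\wr S_m$. Applying $\phi$ to the equation $su_i=u_{\pi(i)}h_i$ and multiplying by $v$ gives
\[(s\phi)u_i'=u'_{\pi(i)}(h_i\alpha).\]
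By \eqref{mult}, this says that $(s\phi)^*c=c\,(s^*\hat\alpha)$. The converse is clear.
\end{proof}

The group $K\wr S_2$ preserves a Hamming graph. A primitive group which preserves no non-trivial Hamming graph is called \emph{basic}. We now show that the conjecture fails for basic groups too, and that an automorphism of $S$ need not be determined by its action on $G$.

\begin{example}\label{basic}
Let $Y=\F_8$, regarded as a vector space over $\F_2$, and let $K=\agl(3,2)$. The translation subgroup of $K$ has a transitive complement, isomorphic to $\psl(2,7)$. Write its elements as $y\mapsto yA+c(A)$, where $A\in\gl(3,2)$. Then $c(AB)=c(A)B+c(B)$. The elements with $A\in\F_8^*$ form a group of order $7$, which fixes a point. After conjugating by a translation we may therefore assume that $c$ vanishes on $\F_8^*$. The rule
\[(y\mapsto yA+b)\longmapsto(y\mapsto yA+b+c(A))\]
defines an automorphism $\alpha$ of $K$. It fixes $\agl(1,8)$ elementwise, and it maps the stabilizer of $0$ to a transitive group.

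Let $X=\{(y_1,\ldots,y_5)\in Y^5:y_1+\cdots+y_5=0\}$, a space of dimension $12$ over $\F_2$. Let $G\le K\wr S_5$ be generated by the translations by elements of $X$, the scalars in $\F_8^*$, and a cyclic shift of the coordinates. Then $G=2^{12}{:}C_{35}$. Neither $C_5$ nor $C_7$ fixes a non-zero vector of $X$, and $2$ has order $12$ modulo $35$. So $C_{35}$ is irreducible on $X$, and $G$ is primitive on $X$.

The group $G$ is also basic. Otherwise it would permute transitively the $j$ coordinates of a Hamming graph, where $j>1$ and $j$ divides $12$. Since $2^{12}$ does not divide $12!$, this action would have a non-trivial kernel, which would contain the translations. Then $j$ would divide $35$, a contradiction.

Choose $\omega\in\F_8$ with $1+\omega+\omega^3=0$, and $A\in\gl(3,2)$ with $c(A)\ne0$. Let $t\in K\wr T_5$ be the map
\[(y_1,\ldots,y_5)\longmapsto(y_1,\ y_1\omega,\ y_1\omega^3,\ y_1A,\ y_1A).\]
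Then $S=\langle G,t\rangle$ preserves $X$. It acts faithfully on $X$, because any two coordinates take all pairs of values there. The automorphism $\hat\alpha$ fixes $G$ elementwise, and $t\hat\alpha=t\tau$, where $\tau\in G$ is the translation by $(0,0,0,c(A),c(A))$. So $\hat\alpha$ restricts to a non-identity automorphism of $S$. A permutation of $X$ inducing it would centralize $G$, and so would be trivial. Hence this automorphism is not permutational.
\end{example}

\section{Groups of degree less than $36$}\label{small}

To finish the proof of Theorem~\ref{sharp}, we show that there is no counterexample with $n\le35$. We keep the notation of Section~\ref{criterion}, with $r>1$, and let $B$ be any class of the kernel of $e$. Write $\mathbf 1_A\in\Q X$ for the characteristic vector of a set $A$. We say that $A$ \emph{involves} a subspace of $\Q X$ if $\mathbf 1_A$ is not orthogonal to it. Part (1) of the following lemma is due to Neumann \cite{Ne}, and part (2) is design orthogonality.

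\begin{lem}\label{section}
\begin{enumerate}
\item We have $|Yg\cap B|=1$ for all $g\in G$, and $|B|=n/r\ge3$. In particular, $G$ is not $2$-homogeneous.
\item Let $G_0\le G$, and suppose that $\Q X$ is a direct sum of pairwise non-isomorphic irreducible $\Q G_0$-modules. Then no non-trivial summand is involved in both $Y$ and $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $ege$ has rank $r$, so $Yg$ is a transversal for the kernel of $e$. Averaging over $g$ gives $r|B|=n$. If $|B|=2$, then the connected graph with edge set $\{Bg:g\in G\}$ is bipartite, with $Y$ as one class. This contradicts primitivity.

(2) A non-trivial summand involved in $Y$ lies in the submodule generated by $\mathbf 1_Y-(r/n)\mathbf 1_X$. By (1), this submodule is orthogonal to $\mathbf 1_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp} for $n\le35$]
Suppose that $S$ has a non-permutational automorphism. By Corollary~\ref{ranks} and Lemmas~\ref{degrees} and~\ref{section}, we have $r\in\{6,7,8,11\}$ and
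\[n\in\{18,21,24,28,30,32,33,35\}.\]
We use the list of primitive groups of these degrees \cite[Appendix B]{DM}. Those of degrees $18$, $24$, $30$, $32$ and $33$ are all $2$-transitive. Hence $r=7$, and $H=\psl(3,2)$ by Theorem~\ref{main} and Lemma~\ref{degrees}. The list also shows that $G$ contains one of the groups $G_0$ considered below. Note that the stabilizer of $Y$ in $G_0$ induces a subgroup of $H$ on $Y$. Permutation characters are taken from \cite{Atlas}.

\medskip\noindent\emph{Case 1: $G_0=A_7$ or $A_8$ acting on pairs, $n=21$ or $28$.}
By Lemma~\ref{section}(1), the seven pairs in $Y$ are either mutually disjoint or mutually intersecting. This is possible only if $G_0=A_8$ and $Y$ consists of all the pairs containing one point. But then $H$ contains $A_7$, a contradiction.

\medskip\noindent\emph{Case 2: $G_0=\psl(2,8)$, $n=28$.}
The non-trivial constituents of the permutation character are three algebraically conjugate characters of degree $9$. So $\Q X$ has just one non-trivial irreducible summand. Both $Y$ and $B$ involve it, contrary to Lemma~\ref{section}(2).

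\medskip\noindent\emph{Case 3: $G_0=A_7$ acting on triples, $n=35$.}
Identify $Y$ with $\F_2^3\setminus\{0\}$ so that $H=\gl(3,2)$. Take distinct $a,b\in Y$ and put $c=a+b$. Since $H$ is linear,
\begin{equation}\label{linear}
ase+bse=cse\quad\text{for all }s\in S.
\end{equation}
If $g\in G_0$ stabilizes $\{a,b\}$, it follows that $cgue=cue$ for all $u\in S$. So $g$ fixes $c$, by Lemma~\ref{ideal}(4).

Now view $a$, $b$ and $c$ as triples. The stabilizer of $\{123,456\}$ in $A_7$ fixes no third triple, so no two members of $Y$ are disjoint. The stabilizer of $\{123,124\}$ fixes only the triple $567$, which is disjoint from $123$. So $|a\cap b|=1$. The stabilizer of $\{123,145\}$ fixes only $167$, so $c$ is the unique triple fixed by the stabilizer of $\{a,b\}$.

Through $A_7\le A_8\cong\gl(4,2)$, we can identify $X$ with the set of lines of $\mathrm{PG}(3,2)$. The subdegrees of $A_7$ are $1,4,12,18$, and each line meets $18$ others. So two triples meet in one point exactly when the corresponding lines meet. The third line of the pencil containing $a$ and $b$ is fixed by the stabilizer of $\{a,b\}$, so it is $c$. By \eqref{linear} with $s\in G_0$, the function $e\colon X\to\F_2^3\setminus\{0\}$ has sum zero on every pencil.

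For $x,y\in\F_2^4$, put $\Phi(x,y)=\langle x,y\rangle e$ if $x$ and $y$ are independent, and $\Phi(x,y)=0$ otherwise. The condition on pencils says that $\Phi$ is bilinear, and it is clearly alternating. So it defines a linear map $\bigwedge^2\F_2^4\to\F_2^3$ whose kernel contains no non-zero decomposable element. This kernel has dimension at least $3$, and the decomposable elements are the zeros of a quadratic form. But a quadratic form in three variables over a finite field has a non-trivial zero, by Chevalley's theorem. This is a contradiction.

\medskip\noindent\emph{Case 4: $G_0=\pgl(2,7)$, $n=21$ or $28$.}
Here $G_0$ is the group of collineations and correlations of the Fano plane. The set $X$ is the edge set of a bipartite graph $\Lambda$ on the points and lines, of valency $k=n/7$. This is the incidence graph if $k=3$, and the non-incidence graph if $k=4$. A \emph{star} is the set of edges at a vertex.

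The non-trivial irreducible summands of $\Q X$ are $U_{12}$ and $U_8$, together with $U_7$ if $k=4$; the subscripts are the dimensions. The module $U_{12}$ affords two algebraically conjugate characters of degree $6$, and the stars of $\Lambda$ span $\Q\mathbf 1_X\oplus U_{12}$.

We have $|B|=k$. If $B$ did not involve $U_{12}$, it would meet each star in $k/7$ edges, which is absurd. Hence $Y$ does not involve $U_{12}$, and so it meets each star once. That is, $Y$ is a perfect matching of $\Lambda$.

We claim that $Y$ involves all the other non-trivial summands. This is clear if $k=3$. If $k=4$, we can also view $X$ as the edge set of the complete graph $K_8$ on the projective line over $\F_7$, whose stars span $\Q\mathbf 1_X\oplus U_7$. Since there is no regular graph with $8$ vertices and $7$ edges, $Y$ involves $U_7$. Suppose that $Y$ does not involve $U_8$. Then $\mathbf 1_Y(\{i,j\})=\psi(i)+\psi(j)$ for some function $\psi$. As these sums are $0$ or $1$, the function $\psi$ is constant on all but one of the eight vertices, and $Y$ is a star of $K_8$. Its stabilizer induces $\agl(1,7)$ on $Y$, which is impossible since $H$ has no element of order $6$. This proves the claim.

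It follows that $\mathbf 1_B$ lies in the span of the stars of $\Lambda$. So there is a non-constant function $\psi$ on the vertices of $\Lambda$ such that $\mathbf 1_B(\{p,\ell\})=\psi(p)-\psi(\ell)$ for every edge $\{p,\ell\}$, with $p$ a point and $\ell$ a line. Every edge leaving the set on which $\psi$ is largest belongs to $B$. Thus $B$ contains an edge cut of $\Lambda$. Let $j\le7$ be the size of its smaller side. The second largest eigenvalue of $\Lambda$ is $\sqrt2$, so the cut has at least $(k-\sqrt2)j(14-j)/14$ edges, and this exceeds $k$ if $j\ge3$. If $j=2$, it has at least $2k-2>k$ edges. So $j=1$, and $B$ is a star.

Since $\Lambda$ is connected, the kernel of $e$ consists either of the stars at all points or of the stars at all lines. If $g\in G_0$ is a correlation, then $ge$ has the other of these partitions as its kernel. Let $u\in Se$ have the stars at points as its kernel classes, and let $y_p$ be the edge of $Y$ at the point $p$. For any collineation $g$, the element $(egu)(eu)^{-1}$ of $H$ maps $y_p$ to $y_{pg}$ for all $p$. So $H$ is the collineation group acting on points, transferred to $Y$. In the same way, $H$ is the collineation group acting on lines, transferred to $Y$.

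The group $H$ preserves only one Fano plane on $Y$. Hence the matching $Y$, viewed as a bijection from points to lines, is a correlation. It therefore has the form $x\mapsto x^\perp$ for a non-degenerate bilinear form $\beta$ on $\F_2^3$. If $k=3$, then $\beta(x,x)=0$ for all $x$, which is impossible in odd dimension. If $k=4$, then $\beta(x,x)\ne0$ for all $x\ne0$, contrary to Chevalley's theorem.
\end{proof}

\section{Semigroups with a $3$-homogeneous group of units}\label{threehom}

For a partition $P$ of $X$, let $S(G,P)$ be the semigroup generated by $G$ and all the maps with kernel $P$.

\begin{cor}
Let $G\le S_n$ be $3$-homogeneous, with $n\ge6$, and let $\lambda$ be a type of partition with $n-3$ parts.
\begin{enumerate}
\item We have $\Aut(S(G,P))=N_{S_n}(G)$ for all $P$ of type $\lambda$ if and only if $(G,\lambda)$ is listed in Theorem~\ref{closed}.
\item If $\Aut(\langle G,t\rangle)=N_{S_n}(G)$ for all $t$ with kernel of type $\lambda$, then $(G,\lambda)$ is listed in Theorem~\ref{closed}.
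\end{enumerate}
\end{cor}

\begin{proof}
Let $P$ have type $\lambda$, and let $S$ be either $S(G,P)$, or $\langle G,t\rangle$ where $t$ has kernel $P$. The group $G$ is $2$-homogeneous, so $r=1$ by Lemma~\ref{section}, and $\Aut(S)=N_{S_n}(S)$. The kernels of the elements of $S$ of rank $n-3$ form the $G$-orbit of $P$. Hence $N_{S_n}(S)$ normalizes $G$ and preserves this orbit. Conversely, if $\sigma\in N_{S_n}(G)$ and $P\sigma=Pg$ with $g\in G$, then $\sigma g^{-1}$ normalizes $S(G,P)$, and so does $\sigma$. Both statements now follow from Theorem~\ref{closed}.
\end{proof}

Thus no further group $\pxl(2,q)$ has to be added to the list in \cite[Theorem 1.5(2)]{AC}. The converse of (2) is false, however, so that list does not apply to every map $t$ of the given type.

\begin{example}
Let $G=\agl(1,8)$, and let $Q\subset\F_8$ be the set of elements of trace zero. Let $t$ map $Q$ to $0$ and act on $\F_8\setminus Q$ as a transposition. Suppose that a product $g_0tg_1\cdots tg_j$, with $g_i\in G$, has the same kernel and image as $t$. Then each $g_i$ maps at least three points of the affine plane $Q$ into $Q$, and so it is a translation by an element of $Q$. Hence the product acts on $\F_8\setminus Q$ as an element of the dihedral group of order $8$ generated by these translations and the transposition. The Frobenius map fixes $Q$ and induces a $3$-cycle on $\F_8\setminus Q$, so it conjugates the transposition out of this dihedral group. It therefore does not normalize $\langle G,t\rangle$, although $(G,(4,1,1,1,1))$ is closed.
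\end{example}

\section{Problems}

Our results determine the ranks for which the conjecture holds, in terms of $\E$, but not the groups of units for which it holds. The basic group in Example~\ref{basic} is affine.

\begin{problem}
Is there a counterexample whose group of units is basic, and is almost simple or of diagonal type?
\end{problem}

The groups $\psl(3,q)$ show that $\E$ has at least a constant multiple of $\sqrt x/\log x$ members up to $x$, for large $x$. This is much smaller than the bound in Lemma~\ref{degrees}.

\begin{problem}
Find the order of growth of $\E$.
\end{problem}

The last problem is suggested by Section~\ref{threehom}.

\begin{problem}
For which of the eight exceptional groups $G$ in Theorem~\ref{closed} is $\Aut(\langle G,t\rangle)=N_{S_n}(G)$ for every map $t$ with kernel of type $(4,1,\ldots,1)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABC} J. Ara\'ujo, W. Bentz and P. J. Cameron, Orbits of primitive $k$-homogenous groups on $(n-k)$-partitions with applications to semigroups, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 105--136.

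\bibitem{AC} J. Ara\'ujo and P. J. Cameron, Orbits of primitive $k$-homogenous groups on $(n-k)$-partitions with applications to semigroups, arXiv:1512.05608, version of December 2015.

\bibitem{CNT} P. J. Cameron, P. M. Neumann and D. N. Teague, On the degrees of primitive permutation groups, \emph{Math. Z.} \textbf{180} (1982), 141--149.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{De} P. Delsarte, Pairs of vectors in the space of an association scheme, \emph{Philips Res. Rep.} \textbf{32} (1977), 373--411.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{Ka} Y. Katsov, A problem of B. Plotkin for $S$-acts: automorphisms of categories of free $S$-acts, arXiv:math/0602103.

\bibitem{Ne} P. M. Neumann, Primitive permutation groups and their section-regular partitions, \emph{Michigan Math. J.} \textbf{58} (2009), 309--322.

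\bibitem{St} B. Steinberg, A theory of transformation monoids: combinatorics and representation theory, \emph{Electron. J. Combin.} \textbf{17} (2010), R164; arXiv:1004.2982.

\bibitem{Sul} R. P. Sullivan, Automorphisms of transformation semigroups, \emph{J. Austral. Math. Soc.} \textbf{20} (1975), 77--84.

\end{thebibliography}

\end{document}
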